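\documentclass[]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[CM tori with prescribed Tamagawa number]{On CM tori with prescribed Tamagawa number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14K22, 11R37, 11E72.}
\keywords{CM algebraic tori, Tamagawa numbers, Hilbert symbols.}

\begin{abstract}
Liang, Oki, Yang and Yu proved that every integral power of $2$ occurs as the Tamagawa number of a CM torus. In this article we give a short proof of their theorem. We define a quadratic extension of a multiquadratic field by one formula and compute its global norm index with Hilbert symbols. The argument needs no quaternion extensions and no computation of Galois cohomology. It also shows that every value $2^n$ with $n\le 1$ is attained by the torus of a single CM field.
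\end{abstract}

\maketitle

\section{Introduction}
\label{sec:I}

The Tamagawa number $\tau(T)$ of an algebraic torus $T$ over a number field was defined by T.~Ono \cite{ono:arithmetic,ono:tamagawa}, who proved that it is a positive rational number and need not be an integer. His conjecture \cite{ono:sugaku} that all positive rational numbers occur was confirmed by S.~Katayama \cite{katayama}.

This article deals with the same question for CM tori. Let $K=\prod_{i=1}^r K_i$ be a CM algebra, that is, a product of CM fields, and let $K^+=\prod_{i=1}^r K_i^+$ be the product of their maximal totally real subfields. The associated CM torus is
\[
T^{K,\Q}:=\{x\in R_{K/\Q}\Gm : N_{K/K^+}(x)\in \Gm\}.
\]
Its Tamagawa number enters the counting formulas for polarized abelian varieties of Achter, Altu\u{g}, Garcia and Gordon \cite{AAGG} and of Guo, Sheu and Yu \cite{GSY}. By \cite{GSY} it is always a power of $2$. Many cases were computed by W.-W.~Li and T.~R\"ud in the appendix of \cite{AAGG} and by R\"ud \cite{rued}, who also raised the possibility that there is no positive lower bound. The local-global principle governed by these tori had been studied earlier by Cortella \cite{cortella} and, through explicit class field theory, by Gras and Cortella \cite{gras-cortella}.

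The range of values was determined by P.-X.~Liang, Y.~Oki, H.-Y.~Yang and C.-F.~Yu. Their result was at first conditional on a conjecture about primes of the form $ax^2+1$, and this hypothesis was removed in \cite{oki}.

\begin{thm}[{\cite[Theorem 1.3]{LOYY}}]\label{I.1}
Let $n\in\Z$. Then $\tau(T^{K,\Q})=2^n$ for some CM algebra $K$.
\end{thm}

The difficulty lies in the negative exponents. In \cite{LOYY,oki} they are reached by products of CM fields with quaternion Galois group. That proof describes the cohomology of the character lattice by transfer maps, deduces a product formula for $\tau$, and evaluates $\tau$ for quaternion fields. It then solves embedding problems by the criterion in \cite{kiming} and checks that the solutions are linearly disjoint. We replace all of these steps by a direct construction.

\begin{thm}\label{I.2}
For each integer $m\ge 1$ there is a CM field $K$ of degree $2^{2m+1}$ such that the CM algebras $K^r=K\times\dots\times K$ satisfy
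\[
\tau(T^{K^r,\Q})=2^{r-m}\qquad\text{for all } r\ge 1.
\]
\end{thm}

Theorem~\ref{I.1} follows by taking $m=|n|+1$ and $r=n+m$. In the earlier construction the number of factors grows as $n\to-\infty$. Here it can be prescribed, a refinement that we have not seen in the literature.

\begin{cor}\label{I.3}
Let $r\ge 1$. As $K$ runs through the CM algebras with exactly $r$ factors, the set of values of $\tau(T^{K,\Q})$ is $\{2^n: n\in\Z,\ n\le r\}$. In particular, the values for CM fields are $2,1,\frac12,\frac14,\dots$.
\end{cor}

The idea of the proof is as follows. By a formula of \cite{GSY}, the Tamagawa number of $T=T^{K,\Q}$ is small when many quadratic idele class characters are trivial on the norms from $T(\A)$. Write $K=F(\sqrt{\alpha})$ with $F$ totally real. The character attached to $\ell\in\Q^\times$ has this property as soon as each place $v$ splits completely in some subfield $E\subset F$ for which $N_{F/E}(\alpha)$ is $\ell$ times a square in $E$. The point is that $E$ may depend on both $v$ and $\ell$. We take $\Gal(F/\Q)\simeq\F_q^2$ with $q=2^m$ and build $\alpha$ from the function $xy$ on $\F_q^2$. The sum of this function over a parallelogram is the determinant of its sides. This identity produces the required subfields for $m$ primes $\ell$ at once.

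Several ingredients are borrowed. Multiquadratic fields with cyclic decomposition groups go back to Ono's example \cite{ono:tamagawa} and to \cite{katayama}. The passage from $K$ to $K^r$ appears in \cite[Section 7]{LOYY} and in \cite{rued}. The method of bounding the norm index by local units is that of \cite[Lemma 4.6]{GSY}. The function $xy$ is the standard perfect nonlinear function of Maiorana--McFarland type; see Nyberg \cite{nyberg}. Our contribution is the element \eqref{eq:alpha} and its norm property, Proposition~\ref{prop:norm}. The other results of \cite{LOYY}, on more general tori and on particular Galois CM fields, are neither used nor reproved.

Section~\ref{sec:P} recalls the formula for $\tau$ and the properties of Hilbert symbols that we need. The fields are constructed in Section~\ref{sec:C}. In Section~\ref{sec:N} we compute their norm indices and prove Theorem~\ref{I.2} and Corollary~\ref{I.3}.

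\section{Preliminaries and known results}
\label{sec:P}

\subsection{Tamagawa numbers and the global norm index}

Let $\A$ be the adele ring of $\Q$. Let $K$ be a CM algebra with $r$ factors, put $T=T^{K,\Q}$, and let $N\colon T\to\Gm$ be the restriction of $N_{K/K^+}$. Set
\[
M_K:=N(T(\A))=\A^\times\cap N_{K/K^+}(\A_K^\times),\qquad
n_K:=[\A^\times:\Q^\times M_K].
\]

\begin{prop}[{\cite[Theorem 1.1(1)]{GSY}}]\label{prop:formula}
The index $n_K$ is finite, and $\tau(T)=2^r/n_K$.
\end{prop}

\begin{proof}
For completeness we recall how \cite{GSY} derives this from Ono's general theory. For any exact sequence $1\to T'\to T\xrightarrow{N}T''\to 1$ of $\Q$-tori, Ono \cite[Theorem 4.2.1 and Section 4.3]{ono:tamagawa} proved that
\[
\frac{\tau(T')\,\tau(T'')}{\tau(T)}
=\bigl|\operatorname{Coker}\bigl(X_\Q(T)\to X_\Q(T')\bigr)\bigr|\cdot
\frac{[T''(\A):T''(\Q)\,N(T(\A))]}{[T''(\Q)\cap N(T(\A)):N(T(\Q))]},
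\]
where $X_\Q$ denotes the group of characters defined over $\Q$ and all terms are finite. In our case $T''=\Gm$, so $\tau(T'')=1$. The torus $T'$ is the product of the Weil restrictions of the norm one tori of the quadratic extensions $K_i/K_i^+$. Each of these is anisotropic and has Tamagawa number $2$ \cite{ono:arithmetic,ono:tamagawa}, so $X_\Q(T')=0$ and $\tau(T')=2^r$. The index in the denominator is $1$ by the Hasse norm theorem for the extensions $K_i/K_i^+$. Hence $2^r/\tau(T)=n_K$.
\end{proof}

Now let $K$ be a CM field. A point of $T^{K^r,\Q}$ is an $r$-tuple of points of $T^{K,\Q}$ with the same norm. Thus $M_{K^r}=M_K$, and Proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:power}
\tau(T^{K^r,\Q})=2^r/n_K\qquad(r\ge 1).
\end{equation}

\subsection{Hilbert symbols}

For a place $w$ of a number field $F$, let $(\ ,\ )_w$ be the quadratic Hilbert symbol of $F_w$. It is symmetric and bimultiplicative, and $(a,b)_w=1$ if and only if $a$ is a norm from $F_w(\sqrt b)$. We use the following standard facts; see \cite[Chapter III]{serre} for (H1) and (H2).

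\begin{enumerate}
\item[(H1)] Let $a,b\in\Z_p^\times$. If $p$ is odd, then $(a,b)_p=1$ and $(a,p)_p=\bigl(\frac ap\bigr)$. If $p=2$ and $b\equiv 1\pmod 4$, then $(a,b)_2=1$.
\item[(H2)] If $a,b\in\Q^\times$, then $\prod_v(a,b)_v=1$.
\item[(H3)] If $w$ lies over the place $v$ of $\Q$, $a\in\Q_v^\times$ and $b\in F_w^\times$, then $(a,b)_w=(a,N_{F_w/\Q_v}(b))_v$.
\end{enumerate}
Property (H3) holds because the images of $b$ and $N_{F_w/\Q_v}(b)$ under the local reciprocity maps act in the same way on $\sqrt a$; see \cite[Chapters IV and V]{neukirch}.

Let $K=F(\sqrt\alpha)$ be a CM field with $K^+=F$. An idele of $F$ is a norm from $\A_K^\times$ exactly when all its components are local norms. By (H3), for $t=(t_v)\in\A^\times$ we therefore have
\begin{equation}\label{eq:M}
t\in M_K\iff (t_v,N_{F_w/\Q_v}(\alpha))_v=1\quad\text{for all $v$ and all places $w\mid v$ of $F$.}
\end{equation}

\section{Construction of a family of CM fields}
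\label{sec:C}

Fix an integer $m\ge 1$ and put $q:=2^m$.

\subsection{The totally real subfield}

Let $p_1:=5$, and use Dirichlet's theorem to choose successively primes $p_2,\dots,p_{2m}$ with $p_{i+1}\equiv 1\pmod{4p_1\cdots p_i}$. The field
\[
F:=\Q(\sqrt{p_1},\dots,\sqrt{p_{2m}})
\]
is totally real with Galois group $(\Z/2\Z)^{2m}$. We identify this group with the additive group $\F_q^2$ in any way, and write $\sigma_z$ for the automorphism given by $z\in\F_q^2$.

\begin{lemma}\label{lm:F}
Each decomposition group of $F/\Q$ has order at most $2$. The one at the prime $2$ has order exactly $2$.
\end{lemma}

\begin{proof}
Since all $p_i\equiv 1\pmod 4$, a place other than $p_1,\dots,p_{2m}$ is unramified in $F$. Its decomposition group is cyclic, hence of order at most $2$. If $j\ne i$, then $p_j$ is a square modulo $p_i$: for $j>i$ by construction, and for $j<i$ by quadratic reciprocity. So the completions of $F$ above $p_i$ are isomorphic to $\Q_{p_i}(\sqrt{p_i})$. The last assertion holds because $5$ is not a square in $\Q_2$.
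\end{proof}

\subsection{The quadratic extension}

Choose totally positive elements $\pi_1,\dots,\pi_m\in 1+4O_F$ whose norms
\[
\ell_j:=N_{F/\Q}(\pi_j)\qquad(1\le j\le m)
\]
are distinct odd primes. This is possible by Dirichlet's theorem for number fields, which says that the prime ideals in any ray class have positive density \cite[Chapter VII, Section 13]{neukirch}. Indeed, the primes of residue degree one over $\Q$ have density $1$, so infinitely many of them lie in the trivial narrow ray class modulo $4$.

Let $e_1,\dots,e_m$ be a basis of $\F_q$ over $\F_2$. For $c=\sum_j c_je_j$ with $c_j\in\{0,1\}$, put $\beta(c):=\prod_j\pi_j^{c_j}$. Then
\begin{equation}\label{eq:beta}
\beta(e_j)=\pi_j\qquad\text{and}\qquad \beta(c)\beta(c')\in\beta(c+c')\,F^{\times2}.
\end{equation}
Define $f\colon\F_q^2\to\F_q$ by $f(x,y):=xy$, and set
\begin{equation}\label{eq:alpha}
\alpha:=-\prod_{z\in\F_q^2}\sigma_z\bigl(\beta(f(z))\bigr),\qquad K:=F(\sqrt\alpha).
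\end{equation}
The element $\alpha$ is totally negative, so $K$ is a CM field of degree $2^{2m+1}$ with $K^+=F$. Moreover, $\alpha\equiv-1\pmod{4O_F}$, and $\alpha$ is a unit at every finite place not dividing $\ell_1\cdots\ell_m$.

\begin{prop}\label{prop:norm}
Let $v$ be a place of $\Q$ and let $1\le j\le m$. There is a subfield $E\subset F$ such that $v$ splits completely in $E$ and $N_{F/E}(\alpha)\in\ell_jE^{\times2}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:F}, the decomposition group at $v$ is contained in $\{0,g\}$ for some nonzero $g=(g_1,g_2)\in\F_q^2$. As $\F_q$ is a field, we can find $h=(h_1,h_2)\in\F_q^2$ with
\[
g_1h_2+g_2h_1=e_j.
\]
The left side vanishes for $h=0$ and for $h=g$, so $H:=\{0,g,h,g+h\}$ is a subgroup of order $4$. Let $E$ be its fixed field. Since $H$ contains the decomposition group, $v$ splits completely in $E$.

Expanding in characteristic $2$, we find for every $z\in\F_q^2$ that
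\[
f(z)+f(z+g)+f(z+h)+f(z+g+h)=g_1h_2+g_2h_1=e_j.
\]
By \eqref{eq:beta} this gives
\begin{equation}\label{eq:coset}
\prod_{s\in H}\beta(f(z+s))\in\pi_jF^{\times2}.
\end{equation}
Let $Z$ be a set of representatives for $\F_q^2/H$. We have $N_{F/E}(-1)=1$, and $N_{F/E}\circ\sigma_{z+s}=N_{F/E}\circ\sigma_z$ for $s\in H$. Grouping the factors of \eqref{eq:alpha} by cosets of $H$, we get
\[
N_{F/E}(\alpha)=\prod_{z\in Z}N_{F/E}\Bigl(\sigma_z\Bigl(\prod_{s\in H}\beta(f(z+s))\Bigr)\Bigr).
\]
The map $N_{F/E}\circ\sigma_z$ sends $F^{\times2}$ into $E^{\times2}$. Hence \eqref{eq:coset} yields
\[
N_{F/E}(\alpha)\equiv\prod_{z\in Z}N_{F/E}(\sigma_z(\pi_j))=N_{F/\Q}(\pi_j)=\ell_j \pmod{E^{\times2}}.\qedhere
\]
\end{proof}

\section{Computation of the Tamagawa numbers}
\label{sec:N}

\subsection{The global norm index}

Let $K$ be the field \eqref{eq:alpha}. The next two lemmas show that $n_K=2^m$.

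\begin{lemma}\label{lm:lower}
We have $n_K\ge 2^m$.
\end{lemma}

\begin{proof}
Define a homomorphism
\[
\chi=(\chi_1,\dots,\chi_m)\colon\A^\times\to\{\pm1\}^m,\qquad
\chi_j(t):=\prod_v(t_v,\ell_j)_v.
\]
By (H1) almost all factors are $1$, and by (H2) the map $\chi$ is trivial on $\Q^\times$. An idele which is a non-square unit at $\ell_j$ and is $1$ elsewhere is sent to $-1$ by $\chi_j$ and to $1$ by the other $\chi_i$. Thus $\chi$ is surjective, and it suffices to show that $\chi$ is trivial on $M_K$.

Let $t\in M_K$, and fix $v$ and $j$. Take $E$ as in Proposition~\ref{prop:norm} and a place $u\mid v$ of $E$. In $E_u=\Q_v$ we have $N_{F/E}(\alpha)=\prod_{w\mid u}N_{F_w/\Q_v}(\alpha)$, and this element is $\ell_j$ times a square. By \eqref{eq:M},
\[
(t_v,\ell_j)_v=\prod_{w\mid u}(t_v,N_{F_w/\Q_v}(\alpha))_v=1.
\]
Therefore $\chi(t)=1$.
\end{proof}

\begin{lemma}\label{lm:upper}
We have $n_K\le 2^m$.
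\end{lemma}

\begin{proof}
Recall that $\A^\times=\Q^\times\times\bigl(\R_{>0}\times\prod_p\Z_p^\times\bigr)$. Let $U$ be the subgroup of $\R_{>0}\times\prod_p\Z_p^\times$ consisting of the ideles whose components at $\ell_1,\dots,\ell_m$ are squares. It has index $2^m$, so it suffices to prove that $U\subset M_K$.

Let $t\in U$, let $w\mid v$, and put $a:=N_{F_w/\Q_v}(\alpha)$. By \eqref{eq:M} we must check that $(t_v,a)_v=1$. If $v\in\{\infty,\ell_1,\dots,\ell_m\}$, then $t_v$ is a square. At any other place both $t_v$ and $a$ are units, and (H1) settles the odd primes. If $v=2$, then $[F_w:\Q_2]=2$ by Lemma~\ref{lm:F}. Since $\alpha\equiv-1\pmod{4O_F}$, we get $a\equiv(-1)^2=1\pmod 4$, and (H1) applies again.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{I.2} and~\ref{I.1}]
By Lemmas~\ref{lm:lower} and~\ref{lm:upper} we have $n_K=2^m$, so \eqref{eq:power} gives $\tau(T^{K^r,\Q})=2^{r-m}$. Every integer has the form $r-m$ with $r,m\ge1$.
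\end{proof}

\begin{proof}[Proof of Corollary~\ref{I.3}]
For any CM algebra $K$, the group $M_K$ contains $N(t)=t^2$ for all $t\in\A^\times$. Hence the finite index $n_K$ is a power of $2$, and Proposition~\ref{prop:formula} shows that every value is $2^n$ with $n\le r$. Theorem~\ref{I.2} realizes all $n<r$. For $n=r$, let $K_0:=\Q(\sqrt5,\sqrt{-1})$. The proof of Lemma~\ref{lm:upper}, with $F=\Q(\sqrt5)$, $\alpha=-1$ and no primes $\ell_j$, gives $n_{K_0}=1$. Thus $\tau(T^{K_0^r,\Q})=2^r$ by \eqref{eq:power}.
\end{proof}

\begin{remark}
(1) By Ono's formula \cite{ono:tamagawa}, the product of $\tau(T)$ and the order of the Tate--Shafarevich group of $T$ is a positive integer. For the field \eqref{eq:alpha}, the Tate--Shafarevich group of $T^{K,\Q}$ therefore has order at least $2^{m-1}$.

(2) The products of quaternion fields in \cite{LOYY} have smaller degree than our fields. For $k\ge1$ they reach the value $2^{-k}$ in degree $8k$, whereas we use degree $2^{2k+3}$. Our construction does not decide whether the Tamagawa numbers attached to \emph{Galois} CM fields have a positive lower bound.
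\end{remark}

\end{document}
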